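\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Relative Saito Theorem]{Bruce-Roberts Numbers and the Relative Saito Theorem on Normal and Cohen-Macaulay Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the relative version of K. Saito's theorem for every function germ $f$ of multiplicity at least two and every reduced analytic germ $X$ with Serre's property $(S_2)$. This includes all normal and all Cohen-Macaulay germs, of any codimension and with any singular locus. The Bruce-Roberts Milnor and Tjurina numbers, when finite, coincide if and only if $f$ and $X$ are quasihomogeneous for a common system of weights, positive on all coordinates which do not vanish on $X$. We also prove an intrinsic version for the restriction of $f$ to $X$, and we show by examples that neither of the two hypotheses can be removed.
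\end{abstract}

\maketitle

\section{Introduction-Main Results}
\label{sec:1}

Let $\O_n$ be the ring of holomorphic germs on $(\C^n,0)$ and $\m$ its maximal ideal. To a germ $f\in\m$ with an isolated singularity and Jacobian ideal $J(f)$ one attaches the Milnor and Tjurina numbers
\[\mu(f)=\dim_\C\frac{\O_n}{J(f)},\qquad \tau(f)=\dim_\C\frac{\O_n}{J(f)+\langle f\rangle}.\]
K. Saito \cite{Sa} proved that they agree exactly when $f$ is, in some coordinates, a quasihomogeneous polynomial with positive weights. For isolated complete intersection singularities (\textsc{icis}) the corresponding theorem is due to H. Vosegaard \cite{Vo}, and the gradings of such singularities had been studied by G. Scheja and H. Wiebe \cite{SW}. More recently, quasihomogeneity has been characterised by the existence of vector fields transversal to the link, by J. Liu and X. Zhang \cite{LZ} for isolated hypersurface singularities, and by D. da Silva Machado and J. Seade \cite{MS}, using outward pointing fields, for all reduced germs.

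Here we are concerned with pairs $(f,X)$, where $f\in\m$ and $X\subset(\C^n,0)$ is a reduced analytic germ with ideal $I_X$. Let $\Theta_X$ be the module of logarithmic vector fields, i.e. of those which preserve $I_X$. The Bruce-Roberts Milnor and Tjurina numbers (\cite{BR}, \cite{BiR}) are
\[\mu_X(f)=\dim_\C\frac{\O_n}{df(\Theta_X)},\qquad \tau_X(f)=\dim_\C\frac{\O_n}{df(\Theta_X)+\langle f\rangle}.\]
Adding $I_X$ to the two denominators gives the numbers $\mu_X^-(f)$ and $\tau_X^-(f)$ (see \cite{LNOT}, \cite{BKR2}), which depend only on the algebra $\O_X=\O_n/I_X$ and on $f|_X$. We shall need three notions of quasihomogeneity, the second of which is that of \cite{BKR}.

\begin{defn}
The pair $(f,X)$ is \emph{quasihomogeneous along $X$} if there are coordinates and rational weights for which $f$ is a quasihomogeneous polynomial of degree $1$, the ideal $I_X$ is generated by quasihomogeneous polynomials, and every coordinate of weight $\leq0$ belongs to $I_X$. It is \emph{relatively quasihomogeneous} if all the weights can be taken positive. The restriction $f|_X$ is \emph{quasihomogeneous} if $(X,f|_X)\cong(X',f'|_{X'})$ for some relatively quasihomogeneous pair $(f',X')$.
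\end{defn}

The first two notions coincide when $X$ is minimally embedded, i.e. when $I_X\subset\m^2$. Either of them gives $f\in df(\Theta_X)$ by Euler's identity, hence $\mu_X(f)=\tau_X(f)$. The converse was studied by C. Bivi\`a-Ausina, K. Kourliouros and M. A. S. Ruas, who proved the following.

\begin{thm}[{\cite[Theorem 1.3]{BKR}}]
\label{thm-bkr}
Let $\mu_X(f)<\infty$. If $f\in\m^3$, or if $X$ is a hypersurface which is smooth outside the origin, then $\mu_X(f)=\tau_X(f)$ if and only if $(f,X)$ is relatively quasihomogeneous.
\end{thm}

They also gave counter-examples in which $f$ is linear and $X$ is a non-isolated hypersurface singularity, and left open the other cases with $f\notin\m^3$. In higher codimension one cannot always expect positive weights in the directions normal to $X$.

\begin{ex}
\label{ex-curve}
Let $f=xy+z^2$ and $X=\{x=y^2-z^5=0\}$. Then $\mu_X(f)<\infty$, and the pair is quasihomogeneous along $X$ with weights $(-\frac14,\frac54,\frac12)$. Any $\delta\in\Theta_X$ with $\delta(f)=f$ lifts to $\frac14t\partial_t$ on the normalization $(y,z)=(t^5,t^2)$, so its linear part has the eigenvalues $\frac54$ and $\frac12$. Its trace is $\frac32$, because $f$ is a non-degenerate quadratic form. The third eigenvalue is thus $-\frac14$, and the pair is not relatively quasihomogeneous.
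\end{ex}

Our main result says that, for a very large class of varieties, nothing else can go wrong. Recall that $X$ has Serre's property $(S_2)$ if $\operatorname{depth}\O_{X,\p}\geq\min(2,\dim\O_{X,\p})$ for all primes $\p$. Normal germs and Cohen-Macaulay germs have this property, and so in particular do all complete intersections and all determinantal germs, with isolated singularities or not.

\begin{thm}
\label{thm-main}
Let $\mu_X(f)<\infty$, and assume one of the following:
\begin{itemize}
\item[(a)] $X$ has property $(S_2)$ and $f\in\m^2+I_X$;
\item[(b)] $X$ is arbitrary and $f-\ell^2\in\m^3+I_X$ for a linear form $\ell$, possibly zero;
\item[(c)] $X$ is smooth or an \textsc{icis}, and $f$ is arbitrary.
\end{itemize}
Then $\mu_X(f)=\tau_X(f)$ if and only if $(f,X)$ is quasihomogeneous along $X$.

These conditions are also equivalent to relative quasihomogeneity if, in addition, $I_X\subset\m^2$, or $X$ is a hypersurface, or $f\notin\m^2$, or the Hessian of $f$ at the origin has rank at most one.
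\end{thm}

There is an intrinsic version, which requires nothing of $f$ outside $X$.

\begin{thm}
\label{thm-intr}
Let $\mu^-_X(f)<\infty$, and assume one of {\rm(a)}, {\rm(b)}, {\rm(c)}. Then $\mu_X^-(f)=\tau_X^-(f)$ if and only if $f|_X$ is quasihomogeneous.
\end{thm}

Derivations lift to the normalization \cite{Se}, so case (a) has the following consequence, with no hypothesis on $X$.

\begin{cor}
If $f\in\m^2+I_X$ and $\mu_X^-(f)=\tau_X^-(f)<\infty$, then the pull-back of $f$ to the normalization of each component of $X$ is quasihomogeneous.
\end{cor}

The heart of the paper is case (a), from which (b) is deduced. The part of (c) which is not covered by (a) rests on Theorem \ref{thm-bkr} and on a result which is essentially due to Scheja and Wiebe.

As in \cite{Sa} and \cite{BKR}, a vector field with $\delta(f)=f$ gives a formal grading, and the problem is the sign of its weights. In those papers the sign is controlled through the monomials of one or two equations. We use no equations of $X$. In Section \ref{sec:2} we degenerate $X$ to a bigraded variety, and show by a count of dimensions that its part of non-positive weight is smooth. In Section \ref{sec:3} we prove that the non-positive weights split off as a smooth factor of $X$. The theorems follow in Section \ref{sec:4}.

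Section \ref{sec:5} shows that the hypotheses are needed, even when $X$ has an isolated singularity. Property $(S_2)$ cannot be dropped from (a), nor replaced by irreducibility. The square $\ell^2$ in (b) cannot be replaced by a quadratic form of rank two. Finally, for linear $f$ both theorems fail on a normal Cohen-Macaulay isolated singularity of codimension two.

\section{Weights of Mixed Sign and Logarithmic Vector Fields}
\label{sec:2}

All derivations are $\C$-linear. Besides standard properties of excellent rings, we use the following results.

\begin{itemize}
\item[(Z)] (Nagata-Zariski-Lipman \cite[Theorem 30.1]{Ma}) Let $A$ be a complete Noetherian local $\C$-algebra, $v_1,\dots,v_r$ non-units, and $\theta_1,\dots,\theta_r$ derivations with $\det(\theta_iv_j)$ a unit. Then $A$ is a power series ring $A'[[v_1,\dots,v_r]]$ over a subalgebra $A'$. Note that $A'$ is reduced, or $(S_2)$, if $A$ is.
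\item[(E)] (Eisenbud-Evans \cite{EE}) Let $M$ be a finite module of rank $r$ over a Noetherian local domain $(A,\m_A)$ containing a field, and let $\varphi\in\m_AM$. Then the ideal $\{\psi(\varphi):\psi\in M^*\}$ has height at most $r$.
\item[(C)] Call a scheme of pure dimension $d$ \emph{connected in codimension one} if any two components are joined by a chain of components whose consecutive intersections have dimension $\geq d-1$. The spectrum of a catenary local ring with property $(S_2)$ is pure-dimensional and connected in codimension one (Hartshorne \cite{Ha}). So is a hypersurface in the spectrum of a complete local domain (Grothendieck \cite[XIII, 2.1]{SGA}).
\item[(F)] (Chevalley \cite[13.1]{EGA}) For a dominant morphism of finite type between integral Noetherian schemes, each component of each fibre has at least the dimension of the generic fibre.
\end{itemize}

Give the variables $u_1,\dots,u_n$ rational weights $w_1,\dots,w_n$ of any sign, with common denominator $\kappa$. A formal series is \emph{homogeneous of weight $e$} if all its monomials have weight $e$. By a \emph{graded formal algebra} we mean a quotient $R=\C[[u]]/I$, where $I$ is generated by homogeneous series. In this section and the next, $\m$ denotes the ideal generated by the variables. We call $R$ \emph{positively graded} if all variables of weight $\leq0$ lie in $I$. We call $(R,f)$ \emph{admissible} if $R$ is reduced, $f\in\m^2$ has weight $1$, and the ideal $\Der(R)f$ contains a power of $\m$.

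Let $B=\bigoplus_eR_e$ be the sum of the homogeneous parts of $R$, and $Z=\Spec B$. By Dickson's lemma, $B_0$ is a complete Noetherian local ring and $B=B_0[u_1,\dots,u_n]$. Thus $B$ is excellent, all its proper homogeneous ideals lie in $\m$, and its $\m$-adic completion is $R$. Dimensions of homogeneous closed subsets may be computed at the origin. Let $\D$ be the set of homogeneous derivations of $R$; they preserve $B$. The homogeneous components of a derivation are derivations, so for an admissible pair $\D f$ generates an $\m$-primary ideal of $B$.

For a monomial $u^\alpha$ put
\[\sigma_+=\sum_{w_i>0}\alpha_iw_i,\qquad \sigma_-=-\sum_{w_i<0}\alpha_iw_i,\]
and let $F^j_\pm\subset B$, for $j\in\frac1\kappa\mathbb Z$, be the ideal generated by the monomials with $\sigma_\pm\geq j$. We have $F_+^j\cap B_e=F_-^{j-e}\cap B_e$. Hence the two filtrations have the same associated ring
\[G=\gr_{F_+}B=\gr_{F_-}B,\]
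which is bigraded by $(\sigma_+,\sigma_-)$. Its spectrum $C$ is a closed subscheme of
\[V=\Spec\C[[u_i:w_i=0]][u_i:w_i\neq0].\]
This degeneration is closely related to that of the graph of a $\C^*$-action in \cite{DG}.

We write $V_{\geq b}$ for the subspace of $V$ on which all variables of weight $<b$ vanish, and similarly $V_{>b}$, $V_{\leq b}$, $V_{<b}$. Each of these is also a coordinate projection of $V$. The subspaces $V_{\leq0}$ and $V_{\geq0}$ lie in the ambient space of $Z$ as well, and looking at $\gr^0_{F_\pm}B$ we see that
\[Z\cap V_{\leq0}=C\cap V_{\leq0},\qquad Z\cap V_{\geq0}=C\cap V_{\geq0}.\]
For an irreducible bihomogeneous closed subset $W\subset V$ put $W_-=W\cap V_{\leq0}$ and $W_+=W\cap V_{\geq0}$. Their coordinate rings are the parts $\sigma_+=0$ and $\sigma_-=0$ of the ring $\O_W$. So they are irreducible, and they are the images of $W$ under the corresponding projections.

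\begin{lem}
\label{lem-nil}
Let $R$ be any graded formal algebra. If $Z\cap V_{\leq0}=\{0\}$, the variables of weight $\leq0$ are nilpotent in $R$. If $Z\cap V_{>0}=\{0\}$, those of positive weight are nilpotent.
\end{lem}

\begin{proof}
In the first case $R$ is generated by finitely many monomials as a module over the series in the variables of positive weight. So $R_0$ is finite-dimensional and $R_e=0$ for $e\ll0$. In the second case we get in the same way $R_e=0$ for $e\gg0$.
\end{proof}

\emph{For the rest of the section $(R,f)$ is admissible, $R$ has property $(S_2)$, and $d=\dim R$.} The localizations of $B$ at homogeneous primes, and their completions, are then reduced and $(S_2)$. By (C), $Z$ has pure dimension $d$ and is connected in codimension one. The next lemma is a variant of the theorem of Kalkbrener and Sturmfels on initial ideals \cite{KS}.

\begin{lem}
\label{lem-conn}
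The scheme $C$ has pure dimension $d$ and is connected in codimension one.
\end{lem}

\begin{proof}
We begin with a general observation. Let $\mathcal A$ be a graded or bigraded domain of finite type over its part of degree zero, assumed complete local, and let $\mathfrak M$ be a maximal ideal which is homogeneous. The normalization of $\mathcal A$ is finite and graded. Its part of degree zero is a domain finite over a complete local ring, hence local. The maximal ideals over $\mathfrak M$ are homogeneous, so there is only one. By excellence, the $\mathfrak M$-adic completion of $\mathcal A$ is a domain.

If $B$ is a domain, apply this to $\mathcal A=B[s,\,u_is^{-\kappa w_i}:w_i>0]$. It has dimension $d+1$ at the origin, and $\mathcal A/\langle s\rangle=G$. By (C) the completion of $G$ has the required properties. So does $G$, since all its components pass through the origin. This argument applies to every homogeneous prime quotient of $B$.

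In general, write $C(W)$ for the degeneration of a homogeneous closed subset $W\subset Z$, and let $Z_i$ be the components of $Z$. Then $C=\bigcup C(Z_i)$ as sets, and $C(Z_i)\cap C(Z_j)$ contains $C(Z_i\cap Z_j)$, which has the dimension of $Z_i\cap Z_j$. The lemma follows.
\end{proof}

We now compare two kinds of numbers. For an irreducible closed subset $W\subset Z$, let $\rk_{\geq b}(W)$ be the rank of the matrix
\[(\theta u_i)_{\theta\in\D,\ w_i\geq b}\]
at the generic point of $W$, and define $\rk_{\leq-a}(W)$ likewise. These ranks do not increase on passing to a subvariety. For irreducible bihomogeneous $W\subset V$ and $a,b>0$, let $\rd_{\geq b}(W)$ and $\rd_{\leq-a}(W)$ be the relative dimensions of $W$ over the closures of its images in $V_{<b}$ and $V_{>-a}$. By (F),
\begin{equation}
\label{eq-fibre}
\rd_{\geq b}(W)\leq\dim W\cap V_{\geq b},\qquad \rd_{\leq-a}(W)\leq\dim W\cap V_{\leq-a}.
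\end{equation}

\begin{lem}
\label{lem-lower}
For every irreducible homogeneous closed subset $W\subset Z$ and every $a\geq0$,
\[\dim W\cap V_{\leq-a}\leq\rk_{\geq1+a}(W),\qquad \dim W\cap V_{\geq1+a}\leq\rk_{\leq-a}(W).\]
\end{lem}

\begin{proof}
For the first inequality we may assume $W\subset V_{\leq-a}$. Lift $f$ to a series of weight $1$ and order $\geq2$. Its partial derivative $f_i$ lies in $\m$ and has weight $1-w_i$, so it vanishes on $W$ unless $w_i\geq1+a$. Let $M$ be the $\O_{W,0}$-module generated by the vectors $(\theta u_i)_{w_i\geq1+a}$, $\theta\in\D$. The $f_i$ define an element of $\m M^*$ whose values on these vectors are the functions $\theta f|_W$. These generate an ideal of height $\dim W$, and we conclude by applying (E) to $M^*$. The second inequality is proved in the same way, since $f_i$ vanishes on $V_{\geq1+a}$ unless $w_i\leq-a$.
\end{proof}

\begin{lem}
\label{lem-upper}
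For every component $\Gamma$ of $C$ and all $a,b>0$,
\[\rk_{\geq b}(\Gamma_-)\leq\rd_{\geq b}(\Gamma),\qquad \rk_{\leq-a}(\Gamma_+)\leq\rd_{\leq-a}(\Gamma).\]
\end{lem}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $\p\in Z$ be the generic point of $\Gamma_-$, with residue field $k$, and put $r=\rk_{\geq b}(\Gamma_-)$. The local ring $B_\p$ and the affine $k$-domain $T=\O_\Gamma\otimes_{\O_{\Gamma_-}}k$ both have dimension $e=d-\dim\Gamma_-$. By (Z), $\widehat{B_\p}=B'[[v_1,\dots,v_r]]$, where the $v_j$ are variables of weight $\geq b$.

For $0<w_i<b$ let $u_i'\in B'$ be the constant term of $u_i$. Then $u_i-u_i'\in F_+^b\widehat{B_\p}$. Filter $B'$ by the ideals generated by the monomials in the $u_i'$, giving $u_i'$ degree $w_i$. We obtain homomorphisms
\[\gr B'\longrightarrow\gr_{F_+}\widehat{B_\p}\longrightarrow T\]
whose composite has image $k[u_i:0<w_i<b]$. This subalgebra has dimension at most $\dim\gr B'\leq\dim B'=e-r$. So $T$ has transcendence degree at least $r$ over it.
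\end{proof}

Consider the reduced schemes
\[N=Z\cap V_{\leq0},\qquad P=Z\cap V_{>0},\qquad Q=Z\cap V_{\geq1}.\]
The last two are complex affine varieties. Let $z$ be the list of the variables with weights in $(0,1)$, so that $Q=P\cap\{z=0\}$, and put $m=\dim N$.

\begin{prop}
\label{prop-coord}
There are rational numbers $a_1\geq\dots\geq a_m\geq0$ and linear forms $x_i$, $y_i$ of weights $-a_i$, $1+a_i$, for $1\leq i\leq m$, such that:
\begin{enumerate}
\item $P$ is the zero set of $x_1,\dots,x_m$ in $Z$ and has pure dimension $d-m$, while $Q$ has pure dimension $m$. The matrix $(\theta x_i)_{\theta\in\D,\,i}$ has rank $m$ at all generic points of $Q$.
\item At each generic point $\pi$ of $P$ the ring $B_\pi$ is regular with parameters $x_1,\dots,x_m$, and $F_-^jB_\pi$ is generated by the monomials $x^\alpha$ with $\sum a_i\alpha_i\geq j$.
\item The $y_i$ form a transcendence basis of the function field of each component of $P$ over the subfield generated by $z$.
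\item $N$ is irreducible, and $(\theta y_i)_{\theta\in\D,\,i}$ has rank $m$ at its generic point. If $g\in B$ has weight $-c$ and $g|_N\neq0$, there is a non-zero series $g_0(x)$ of weight $-c$ such that $g-g_0(x)\in F_-^{c+1/\kappa}B_\pi$ for all $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a component $\Gamma$ of $C$ and put $\nu(a)=\dim\Gamma\cap V_{\leq-a}$ for $a\geq0$. Until Step 4, $m$ stands for $\nu(0)=\dim\Gamma_-$.

\medskip

\noindent\emph{Step 1: dimensions.} Lemmas \ref{lem-lower} and \ref{lem-upper} and (\ref{eq-fibre}) give, for $a>0$,
\begin{equation}
\label{eq-chain}
\begin{aligned}
\nu(a)&\leq\rk_{\geq1+a}(\Gamma_-)\leq\rd_{\geq1+a}(\Gamma)\leq\dim\Gamma\cap V_{\geq1+a}\\
&\leq\rk_{\leq-a}(\Gamma_+)\leq\rd_{\leq-a}(\Gamma)\leq\nu(a),
\end{aligned}
\end{equation}
so all these numbers are equal. The first line is also valid for $a=0$. If $E$ is a component of $\Gamma\cap V_{>0}$, then (Z), and (F) applied to $\Gamma\to\Gamma_-$, give
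\begin{equation}
\label{eq-zero}
\rk_{\leq0}(E)\leq d-\dim E\leq m.
\end{equation}
Hence $\dim\Gamma\cap V_{\geq1}\leq m$ by Lemma \ref{lem-lower}, and the first line of (\ref{eq-chain}) consists of equalities for $a=0$ too.

Now let $E$ be a component of $\Gamma\cap V_{>0}$ or of $\Gamma\cap V_{\geq1}$, and let $a\geq0$. Near a general point of $E$, the fibre of $\Gamma\to V_{<1+a}$ through this point is contained in $E$. Using (F), (\ref{eq-fibre}), Lemma \ref{lem-lower}, and then (\ref{eq-chain}) or (\ref{eq-zero}), we get
\begin{equation}
\label{eq-E}
\nu(a)\leq\rd_{\geq1+a}(E)\leq\dim E\cap V_{\geq1+a}\leq\rk_{\leq-a}(E)\leq\nu(a).
\end{equation}
In particular $\Gamma\cap V_{\geq1}$ has pure dimension $m$ and, by (\ref{eq-zero}), $\Gamma\cap V_{>0}$ has pure dimension $d-m$.

Define $a_1\geq\dots\geq a_m\geq0$ by $\#\{i:a_i\geq a\}=\nu(a)$. Let $x_i$ and $y_i$ be general linear combinations of the variables of weight $-a_i$ and $1+a_i$ respectively. Since $\rk_{\leq-a}(E)=\nu(a)$ for all $a\geq0$, choosing independent columns in order of increasing weight produces columns of weights $-a_1,\dots,-a_m$. Thus $(\theta x_i)$ has rank $m$ at the generic point of each $E$. In the same way, the equalities $\rk_{\geq1+a}(\Gamma_-)=\nu(a)$ show that $(\theta y_i)$ has generic rank $m$ on $\Gamma_-$, and the equalities $\rd_{\geq1+a}(E)=\nu(a)$ show that $y$ is a transcendence basis of $\C(E)$ over $\C(z)$.

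\medskip

\noindent\emph{Step 2: the filtration.} Let $\pi$ be the generic point of a component $E$ of $\Gamma\cap V_{>0}$. By (Z), $\widehat{B_\pi}=B'[[x]]$ with $B'$ reduced of dimension zero. So $B_\pi$ is regular with parameters $x$.

Let $p$ be the number of positive $a_i$. By (\ref{eq-chain}) for small $a>0$ we have $\dim\Gamma_+=d-p$, so the prime $\mathfrak q\subset B_\pi$ of $\Gamma_+$ is $\langle x_1,\dots,x_p\rangle$. Let $k$ be its residue field. Let $J^j\subset F_-^jB_\pi$ be the monomial ideal described in (2). The length of $B_{\mathfrak q}/J^jB_{\mathfrak q}$ is the number of monomials of degree $<j$ in $p$ variables of degrees $a_1,\dots,a_p$.

On the other hand, since $\rd_{\leq-a}(\Gamma)=\nu(a)$ for $a>0$, the quotient $\O_\Gamma\otimes_{\O_{\Gamma_+}}k$ of $\gr_{F_-}B_{\mathfrak q}$ contains $p$ algebraically independent variables of $\sigma_-$-degrees $a_1,\dots,a_p$. So the length of $B_{\mathfrak q}/F_-^jB_{\mathfrak q}$ is at least the same number. Hence $F_-^jB_{\mathfrak q}=J^jB_{\mathfrak q}$. As $J^j$ is $\mathfrak q$-primary for $j>0$, we conclude that $F_-^jB_\pi=J^j$. Therefore
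\begin{equation}
\label{eq-gr}
\gr_{F_-}B_\pi=(B_\pi/\mathfrak q)[x_1,\dots,x_p].
\end{equation}
This localization of $G$ is a domain. So it is a localization of $\O_\Gamma$, and $\Gamma$ is the only component of $C$ containing $E$. Moreover $\Gamma$ is regular at $\pi$, with parameters $x$.

\medskip

\noindent\emph{Step 3: $\Gamma_-$ is smooth.} At a general closed point of $E$, the completed local ring of $\Gamma$ is thus $\C[[x,v]]$, where $v$ are local coordinates on $E$. The projection $\Gamma\to\Gamma_-$ sends this point to the origin, and induces a surjection
\[\widehat\O_{\Gamma_-,0}\longrightarrow\C[[x,v]]/\langle v\rangle=\C[[x]].\]
The source is a domain of dimension $m$, by the observation in the proof of Lemma \ref{lem-conn}. So this map is an isomorphism.

Consequently, if $g\in B$ has weight $-c\leq0$, then $g|_{\Gamma_-}=g_0(x)$ for a series $g_0$ of weight $-c$. The class of $g-g_0(x)$ in $G$, taken in bidegree $(0,c)$, vanishes on $\Gamma_-$ and hence on $\Gamma$. It is therefore zero in (\ref{eq-gr}), which means that $g-g_0(x)\in F_-^{c+1/\kappa}B_\pi$.

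\medskip

\noindent\emph{Step 4: $\Gamma_-$ does not depend on $\Gamma$.} Let $\Gamma'$ be another component such that $\Gamma\cap\Gamma'$ has a component $W$ of dimension $d-1$. If $W_-\neq\Gamma_-$, then $\dim W\cap V_{>0}\geq d-m$ by (F). So $W$, and with it $\Gamma'$, contains a component of $\Gamma\cap V_{>0}$, against Step 2. Thus $W_-=\Gamma_-$, and likewise $W_-=\Gamma'_-$. By Lemma \ref{lem-conn}, $\Gamma_-=N$ for every $\Gamma$.

It follows that $\nu$, $m$ and the $a_i$ are the same for all $\Gamma$, and that one general choice of $x,y$ serves for all of them. The sets $P$ and $Q$ are the unions of the $\Gamma\cap V_{>0}$ and of the $\Gamma\cap V_{\geq1}$. Finally $N\cap\{x=0\}=\{0\}$ by Step 3, so Lemma \ref{lem-nil}, applied to $R/\langle x\rangle$, shows that $Z\cap\{x=0\}=P$.
\end{proof}

\section{The Splitting Theorem and Positivity of the Weights}
\label{sec:3}

In this section we show that $R$ is a product along the functions $x$ of Proposition \ref{prop-coord}. We do not know in advance that the map $x$ is flat, or that its special fibre is reduced. As in the flatness criteria of Hironaka and Koll\'ar \cite{Ko}, we compare this fibre with its $(S_2)$-hull.

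\begin{thm}
\label{thm-split}
Let $(R,f)$ be admissible and let $R$ have property $(S_2)$. If $R$ is not positively graded, then $R=R'[[x_1,\dots,x_m]]$ for a subalgebra $R'$, where $m\geq1$ and the $x_i$ are homogeneous of weights $\leq0$.
\end{thm}

\begin{proof}
We keep the notation of Proposition \ref{prop-coord}. By Lemma \ref{lem-nil}, $m\geq1$. The letters $\pi$ and $q$ will denote generic points of $P$ and $Q$.

\medskip

\noindent\emph{Step 1: $B/\langle x\rangle$ is reduced in codimension one.} Its non-reduced locus is closed and homogeneous, and contains no $\pi$. Suppose that this locus has a component $W$ of codimension one in a component $E$ of $P$. The image of $E$ in the $z$-space has dimension $\dim E-m$, so $\dim W\cap V_{\geq1}\geq m-1$. By Lemma \ref{lem-lower}, $\rk_{\leq0}(W)\geq m-1$.

The local ring $B_W$ at the generic point of $W$ has dimension $m+1$. By (Z), its completion is a power series ring in $m-1$ variables over a two-dimensional ring with property $(S_2)$. So $B_W$ is Cohen-Macaulay. Then $B_W/\langle x\rangle$ is Cohen-Macaulay and generically reduced, hence reduced, a contradiction.

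Let $K$ be the total ring of fractions of the affine ring $\O_P$, and put
\[A=\{a\in K:\text{ the image of $a$ in $K_\p$ lies in $\O_{P,\p}$ for all $\p$ of height one}\}.\]
This is the $(S_2)$-hull of $\O_P$. It is a graded subring of the normalization, so it is finite over $\O_P$ and has no negative weights. One has $A_\p=\O_{P,\p}$ whenever $\O_{P,\p}$ has property $(S_2)$, in particular in codimension one. By Proposition \ref{prop-coord} (1) and (Z), the ring $B_q/\langle x\rangle$ is reduced and $(S_2)$, so that
\begin{equation}
\label{eq-q}
B_q/\langle x\rangle=\O_{P,q}=A_q.
\end{equation}

\medskip

\noindent\emph{Step 2: expansion in powers of $x$.} For each $\pi$, complete $y$ by some of the variables $z$ to a transcendence basis of the residue field. Take the coefficient field of $\widehat{B_\pi}$ which contains this basis. Every component of $Z$ contains some $\pi$, since $P=\{x=0\}$ has codimension $m$. We thus get an embedding
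\[B\subset\prod_\pi\widehat{B_\pi}=K[[x]].\]
Let $\partial_i$ be the derivation of $K$ with $\partial_iz=0$ and $\partial_iy_j=\delta_{ij}$. We let it act on the coefficients of series.

By Proposition \ref{prop-coord} (4) and Cramer's rule, there are a homogeneous $g\in B$ with $g|_N\neq0$, of weight $-c$ say, and $\eta_i\in\D$ of weight $-c-1-a_i$, such that $\eta_iy_j=g\delta_{ij}$. The elements $\eta_iz_k$ have weight $<-c$, and $\eta_ix_j$ has weight $<-c-a_j$. Hence, in each $B_\pi$,
\begin{equation}
\label{eq-eta}
g-g_0(x),\ \eta_iz_k\in F_-^{c+1/\kappa}B_\pi,\qquad \eta_ix_j\in F_-^{c+a_j+1/\kappa}B_\pi.
\end{equation}
For a positive integer $\lambda$, give $x_j$ the \emph{degree} $e_j=\lambda\kappa a_j$ if $a_j>0$, and $e_j=1$ if $a_j=0$. Write $r=\sum_kr_k$ for the decomposition of $r\in K[[x]]$ by degree, and let $\F^t$ be the ideal of series of order $\geq t$. The initial form $g_*\in\C[x]$ of $g_0$ has degree $\lambda\kappa c+o$, where $o$ does not depend on $\lambda$. Fix $\lambda>o+1$. By Proposition \ref{prop-coord} (2) we have $F_-^j\subset\F^{\lambda\kappa j}$. A derivation of $\widehat{B_\pi}$ is determined by its values on $x$ and on the chosen transcendence basis, so (\ref{eq-eta}) gives
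\[\eta_i=g_*(x)\partial_i+\text{terms raising the order by more than }\deg g_*.\]

Let $H\subset K[x]$ be the graded ring of $B$ for the filtration $B\cap\F^t$. It contains $\O_P[x]$, and we have just shown that it is stable under the $g_*\partial_i$. We claim that
\begin{equation}
\label{eq-H}
H\subset A[x].
\end{equation}
Indeed, let $r\in B\cap\F^t$ and let $\p$ have height one in $\O_P$. Suppose that $r=\sum c_\alpha x^\alpha$ with $c_\alpha\in B_\p$ and all $x^\alpha$ of degree $\geq k$, as is the case for $k=0$. If $k<t$, the coefficients of the monomials of degree $k$ vanish in $\O_{P,\p}$, which equals $B_\p/\langle x\rangle$ by Step 1. So there is such an expression for $k+1$. On reaching $k=t$ we find that $r_t$ has its coefficients in $\O_{P,\p}$.

\medskip

\noindent\emph{Step 3: $A$ is a polynomial ring in $y$.} By (\ref{eq-H}), $\partial_i\O_P\subset A$. Thus $\partial_i$ preserves all $\O_{P,\p}$ of dimension one, and hence preserves $A$. The $\partial_i$ commute, and they have negative weights, so they are locally nilpotent on $A$. Taylor's formula gives
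\[A=A'[y_1,\dots,y_m],\qquad A'=\textstyle\bigcap_i\ker\partial_i.\]
It also shows that every $\C[y]$-submodule of $A$ stable under the $\partial_i$ is generated by its intersection with $A'$. The ring $A/\langle z\rangle=(A'/\langle z\rangle)[y]$ has dimension $\dim Q=m$. Hence $A'$ is a finite graded module over the polynomial ring $\C[z]$. We deduce the following.

\begin{itemize}
\item[$(*)$] Let $M$ be an $\O_P$-module which, over $\C[z,y]$, has the form $M'[y]$ for a graded $\C[z]$-module $M'$. Then $M\to\prod_qM_q$ is injective.
\end{itemize}

To see this, note that a polynomial $h(z,y)$ with $h(0,y)\neq0$ is a non-zero-divisor on $M'[y]$, by looking at the term of lowest weight for the grading of $M'$. After all such $h$ are inverted, $\O_P$ becomes finite over the local ring $\C[z,y]_{\langle z\rangle}$, and its maximal ideals are the points $q$.

Let $A^\circ\subset A$ be the smallest subalgebra which contains $\O_P$ and is stable under the $\partial_i$. It is graded, and $(*)$ applies to $A/A^\circ$. By (\ref{eq-q}) we get $A^\circ=A$. Since $H$ is stable under the $g_*\partial_i$, it follows that
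\begin{equation}
\label{eq-generic}
H\otimes_{\C[x]}\C(x)=A\otimes_\C\C(x).
\end{equation}

\medskip

\noindent\emph{Step 4: removal of the poles.} Consider the following property of the embedding $B\subset K[[x]]$:
\begin{itemize}
\item[$(\mathrm P_j)$] for all $t\geq0$ and $r\in B\cap\F^t$, one has $r_k\in A[x]$ for $k<t+j$.
\end{itemize}
Property $(\mathrm P_1)$ is (\ref{eq-H}). Assuming $(\mathrm P_j)$, we shall achieve $(\mathrm P_{j+1})$ by an automorphism of $K[[x]]$ which fixes $x$ and is the identity modulo $\F^j$. Such an automorphism does not change $H$.

By $(\mathrm P_j)$, the formula
\[D(r_t)=r_{t+j}\bmod A[x],\qquad r\in B\cap\F^t,\]
gives a well defined $\C[x]$-linear derivation $D:H\to(K/A)[x]$. By (\ref{eq-generic}) it extends to a $\C(x)$-linear derivation $A\otimes\C(x)\to(K/A)\otimes\C(x)$. Expand its restriction to $A$ in a $\C$-basis of $\C(x)$ which contains the monomials of degree $j$. The coefficients are derivations $A\to K/A$, and those of the other basis elements vanish on $\O_P$. They then vanish at all primes of height one, hence identically, by the definition of $A$. So
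\[D=\sum_{\deg x^\alpha=j}x^\alpha D_\alpha,\qquad D_\alpha\in\Der(A,K/A).\]

We claim that each $D_\alpha$ lifts to a derivation $A\to K$. The obstruction lies in
\[\Ext^1_A(\Omega_A,A)=\Ext^1_{A'}(\Omega_{A'},A')[y].\]
By $(*)$ it suffices to find a lift after localizing at each $q$.

Every $r\in B_q$ has an expansion in $K_q[[x]]$ with $r_k\in A_q[x]$ for $k<j$, and $D(r_0)=r_j\bmod A_q[x]$. By (\ref{eq-q}), $r_0$ takes all values in $A_q$. By Proposition \ref{prop-coord} (1) there are derivations $\xi_i$ of $B_q$ with $\xi_ix_l=\delta_{il}$. The derivation $\xi=\sum e_ix_i\xi_i$ extends to $K_q[[x]]$ in the form
\[\xi=\sum_ie_ix_i\partial_{x_i}+\sum_{k\geq1}\zeta_k,\]
where $\zeta_k\in\Der(K_q)\otimes\C[x]$ has degree $k$. As $\xi r\in\langle x\rangle B_q$, we have
\[(\xi r)_k=kr_k+\sum_{i=1}^k\zeta_i(r_{k-i})\in A_q[x]\qquad\text{for }k\leq j.\]
By induction on $k$, this shows that $\zeta_k$ preserves $A_q[x]$ for $k<j$. For $k=j$ it then gives $jr_j+\zeta_j(r_0)\in A_q[x]$. Thus $-\zeta_j/j$ lifts $D$ at $q$, and the claim is proved.

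Let $\vartheta_\alpha\in\Der(K)$ lift $D_\alpha$, and put $\vartheta=\sum x^\alpha\vartheta_\alpha$. For $r\in\F^t$, the automorphism $\exp(-\vartheta)$ leaves $r_k$ unchanged for $k<t+j$, and replaces $r_{t+j}$ by $r_{t+j}-\vartheta(r_t)$. This gives $(\mathrm P_{j+1})$.

\medskip

\noindent\emph{Step 5: conclusion.} In the limit we get a homomorphism $B\to A[[x]]$ which fixes $x$ and reduces modulo $x$ to the natural map $B\to\O_P\subset A$. Let $\widehat A$ be the $\m$-adic completion of $A$. We obtain a homomorphism
\[\phi:R\longrightarrow R^+=\widehat A[[x]],\]
which is finite because it is finite modulo $x$. The ring $R^+$ is reduced of pure dimension $d$.

Every component of $\Spec R$ contains a minimal prime $\mathfrak P$ of $\langle x\rangle$. The ring $R_{\mathfrak P}$ is regular of dimension $m$, by Proposition \ref{prop-coord} (2) and excellence. The finite module $R^+_{\mathfrak P}$ is non-zero and has $x$ as a regular sequence, so it is faithful. As $R$ is reduced, $\phi$ is injective.

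Let $M$ be the cokernel of $\phi$. Then $M/\langle x\rangle M$ is the completion of $A/\O_P$, whose support has codimension $\geq2$ in $P$. So every associated prime $\p$ of $M$ has height $\geq2$ in $R$. At such a prime $R$ has depth $\geq2$ and $R^+$ has depth $\geq1$, so $M$ has depth $\geq1$, which is absurd. Hence $M=0$ and $R=\widehat A[[x]]$.
\end{proof}

To deduce positivity we need the following elementary fact, which goes back to Saito \cite[\S1]{Sa}.

\begin{lem}
\label{lem-saito}
Let $g\in\C[[u]]$ have order $\geq2$, weight $1$ and an isolated singularity. If some $w_i\leq0$, then the Hessian of $g$ at the origin has rank at least two.
\end{lem}

\begin{proof}
Let $-a\leq0$ and $b$ be the smallest and the largest weight. For each variable, some partial derivative of $g$ contains a positive power of it. For a variable of weight $-a$ this gives $b\geq1+a$. For a variable $u_i$ of weight $b$ it gives a monomial $u_i^lu_j$ of $g$, with $l\geq1$ and $1-lb=w_j\geq-a$. So $l=1$ and $w_j=-a$. The monomials $u_i^2$ and $u_j^2$ do not have weight $1$, so the Hessian has a non-zero minor of size two.
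\end{proof}

Call a proper ideal $\mathfrak s\subset R$ a \emph{stratum ideal} if it is stable under all derivations and $R/\mathfrak s$ is regular. Such an ideal always exists. Indeed, write $R=R''[[v_1,\dots,v_r]]$ with $r$ maximal. By (Z), all derivations of $R''$ preserve its maximal ideal, which therefore generates a stratum ideal of $R$.

\begin{cor}
\label{cor-pos}
Let $(R,f)$ be admissible. Then $R$ is positively graded in each of the following cases:
\begin{itemize}
\item[(a)] $R$ has property $(S_2)$ and $f\in\m^3+\mathfrak s$ for a stratum ideal $\mathfrak s$;
\item[(b)] $f-\ell^2\in\m^3$ for some $\ell\in\m$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $R$ has property $(S_2)$ and is not positively graded, and let $\mathfrak s$ be a stratum ideal. It is homogeneous, being stable under the Euler derivation. By Theorem \ref{thm-split} some derivation sends $x_1$ to $1$, so $x_1\notin\mathfrak s$. Hence a system of homogeneous regular parameters of $R/\mathfrak s$ contains one of weight $\leq0$. The image of $f$ in $R/\mathfrak s$ has an isolated singularity, since all derivations of $R$ descend. By Lemma \ref{lem-saito} its Hessian has rank $\geq2$. This proves (a), and it proves (b) when $R$ has property $(S_2)$.

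For (b) in general, let $\widetilde B$ be the normalization of a component of $B$. It is finite and graded, with a single maximal ideal over $\m$, as in the proof of Lemma \ref{lem-conn}. Its completion $\widetilde R$ is a normal graded formal algebra. Derivations of $B$ preserve the minimal primes and extend to $\widetilde B$ by Seidenberg's theorem \cite{Se}. So $(\widetilde R,f)$ is admissible and satisfies (b), and $\widetilde R$ is positively graded. Since $B$ embeds in the product of the rings $\widetilde R$, the algebra $R$ is positively graded too.
\end{proof}

\section{Relative Saito Theorems}
\label{sec:4}

We return to analytic germs, and $\m$ is again the maximal ideal of $\O_n$. The passage to the formal category and back is standard.

\begin{lem}
\label{lem-formal}
Let $\delta\in\Theta_X$ satisfy $\delta(0)=0$ and $\delta(f)-f\in I_X$.
\begin{enumerate}
\item There are formal coordinates and rational weights for which $R=\widehat\O_X$ is a graded formal algebra and $f|_X$ has weight $1$. If $\delta(f)=f$, then $f$ itself has weight $1$.
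\item Suppose that $R$ is positively graded for these weights. Then $f|_X$ is quasihomogeneous. If moreover $\delta(f)=f$ and $\mu_X(f)<\infty$, then $(f,X)$ is quasihomogeneous along $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Poincar\'e-Dulac theorem (see \cite[Theorem 3.1]{BKR}), the semi-simple part $\delta_S$ of $\delta$ is diagonal in suitable formal coordinates $\widehat\Phi$, and $\widehat I_X$ is generated by eigenfunctions of $\delta_S$. The relation $\delta(f)=f$, in $R$ or in $\widehat\O_n$, implies the same relation for $\delta_S$, as one checks modulo each power of $\m$. To obtain rational weights, apply to the eigenvalues a $\Q$-linear map $\C\to\Q$ which fixes $1$.

(2) The ideal $\widehat I_X$ is generated by the coordinates of weight $\leq0$ and by homogeneous series in the others, which are polynomials. So $\widehat I_X=\langle h_j\circ\widehat\Phi\rangle$ and $f-F\circ\widehat\Phi\in\widehat I_X$ for quasihomogeneous polynomials $h_j$ and $F$, where $F$ involves only coordinates of positive weight. These conditions form a system of analytic equations in $\widehat\Phi$ and in auxiliary coefficients. By Artin's theorem \cite{Ar} it has convergent solutions $\Phi$ which agree with $\widehat\Phi$ to any given order. Discarding the coordinates of weight $\leq0$, we see that $f|_X$ is quasihomogeneous.

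If $\mu_X(f)<\infty$, then for some $k$ the germ $f$ is $k$-determined under the diffeomorphisms preserving $X$ \cite[p. 64]{BR}. If also $\delta(f)=f$, the $k$-jet $F_k$ of $f\circ\widehat\Phi^{-1}$ is quasihomogeneous of degree $1$. Taking $\Phi\equiv\widehat\Phi$ modulo $\m^{k+1}$, we get $f-F_k\circ\Phi\in\m^{k+1}$. So $(f,X)$ is equivalent to $(F_k,\{h_j=0\})$.
\end{proof}

Scheja and Wiebe \cite[(3.1)]{SW} proved that a graded \textsc{icis} of embedding codimension at least two is quasihomogeneous. We include a short proof of the form of this result which we need.

\begin{lem}
\label{lem-icis}
Let $R=\C[[u]]/\langle h_1,\dots,h_c\rangle$ be a reduced complete intersection with an isolated singularity, where $c\geq2$ and each $h_j$ is homogeneous of order $\geq2$. If one weight $w_i$ is positive, then all are.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem-nil} there are largest numbers $a\geq0$ and $b>0$ such that $Z\cap V_{\leq-a}$ and $Z\cap V_{\geq b}$ have positive dimension. Let $d_j$ be the weight of $h_j$. The derivative $\partial h_j/\partial u_i$ vanishes on $V_{\leq-a}$ unless $w_i\geq d_j+a$, and on $V_{\geq b}$ unless $w_i\leq d_j-b$.

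Let $e=\max d_j$. As the singularity is isolated, some variable has weight $\geq e+a$. If $e+a>b$, then $2(e+a)>e$, so all $h_j$ vanish on $V_{\geq e+a}$, against the choice of $b$. Hence $\max d_j\leq b-a$, and symmetrically $\min d_j\geq b-a$.

Thus all $d_j$ equal $b-a$, and $Z$ contains $V_{\leq-a}$ and $V_{\geq b}$. Let $p$ and $p'$ be their dimensions. On $V_{\leq-a}$ the Jacobian matrix has at most $p'$ non-zero columns, and its rank drops below $c$ exactly at the origin. The height bound for ideals of maximal minors gives $p\leq p'-c+1$. Likewise $p'\leq p-c+1$, so $c\leq1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-intr}]
In both theorems, quasihomogeneity gives the equality of the two numbers by Euler's identity. Conversely, the equality provides $\delta\in\Theta_X$ with $\delta(f)=f$ in Theorem \ref{thm-main}, and with $\delta(f)-f\in I_X$ in Theorem \ref{thm-intr}. We distinguish cases according to the multiplicity of $f$.

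\medskip

\noindent(1) Case $f\in\m^2$, for both theorems.

\medskip

Here (c) is contained in (a). Under (a) we first make a reduction. Integrating logarithmic vector fields, write $X=\C^r\times X''$ with $X''\subset\C^{n-r}$ and all fields of $\Theta_{X''}$ vanishing at the origin. Every field of $\Theta_X$ is tangent to $\Sigma=\C^r\times\{0\}$. Since $\Theta_X$ generates the derivations of $R=\widehat\O_X$, the ideal of $\Sigma$ is a stratum ideal. The Morse lemma with parameters, applied in the variables of $\C^r$, preserves $X$ and gives
\[f=v_1^2+\dots+v_s^2+f',\qquad X=\C^s\times X',\]
where $f'$ does not depend on $v_1,\dots,v_s$ and $f'|_\Sigma$ has order $\geq3$. We have $df(\Theta_X)=\langle v_1,\dots,v_s\rangle+df'(\Theta_{X'})\O_n$. So $(f',X')$ has the same four Bruce-Roberts numbers as $(f,X)$, and $X'$ has property $(S_2)$. It suffices to treat $(f',X')$ and then give the $v_i$ weight $\frac12$. Under (a) we may therefore assume that $f|_\Sigma$ has order $\geq3$.

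The ideal $df(\Theta_X)+I_X$ is $\m$-primary. It is stable under $\delta$, because $\delta(\theta f)=[\delta,\theta]f+\theta(\delta f)$. So its radical is stable too, that is, $\delta(0)=0$. For the grading of Lemma \ref{lem-formal} (1) the pair $(R,f|_X)$ is admissible. By Corollary \ref{cor-pos}, $R$ is positively graded, and Lemma \ref{lem-formal} (2) concludes.

\medskip

\noindent(2) Case $f\notin\m^2$, for Theorem \ref{thm-intr}.

\medskip

The statement depends only on $(X,f|_X)$, so Case (1) covers $f\in\m^2+I_X$. Otherwise we are in (c), and we may assume that $X$ is minimally embedded, of codimension $c$, and that $f$ is a coordinate. If $c=0$ there is nothing to prove. If $c=1$, note that $I_X\subset df(\Theta_X)$. So $\mu_X(f)=\tau_X(f)<\infty$, and Theorem \ref{thm-bkr} applies. If $c\geq2$, then $\delta$ vanishes at the isolated singular point of $X$. The grading of Lemma \ref{lem-formal} has a positive weight, because $f|_X\neq0$ has weight $1$. We conclude by Lemmas \ref{lem-icis} and \ref{lem-formal} (2).

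\medskip

\noindent(3) Case $f\notin\m^2$, for Theorem \ref{thm-main}.

\medskip

By Theorem \ref{thm-intr}, $f|_X$ is quasihomogeneous. Choose coordinates $(v,v')$ such that the $v_i$ restrict to minimal homogeneous generators of the maximal ideal of $\O_X$ and the $v'_i$ lie in $I_X$. Give the $v_i'$ weight $1$. Then $f=F(v)+\psi$, with $F$ quasihomogeneous of degree $1$ and $\psi\in I_X$. If $d\psi(0)\neq0$, take $\psi$ as one of the $v_i'$. Otherwise $dF(0)\neq0$, so we may assume $F=v_1$ and replace $v_1$ by $v_1+\psi$. In both cases $(f,X)$ is relatively quasihomogeneous.

\medskip

It remains to check the last assertion of Theorem \ref{thm-main} for $f\in\m^2$. If $I_X\subset\m^2$, no coordinate lies in $I_X$, so all weights are positive. This includes singular hypersurfaces, and smooth hypersurfaces are covered by Theorem \ref{thm-bkr}. If the Hessian of $f$ has rank $\leq1$, all weights are positive by Lemma \ref{lem-saito}, since $\mu(f)\leq\mu_X(f)<\infty$.
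\end{proof}

\section{Counter-Examples}
\label{sec:5}

In each example below $X\setminus\{0\}$ is smooth, and neither $f$ nor $f|_X$ has critical points near the origin other than the origin itself. Hence $\mu_X(f)<\infty$. In each, $f$ has weight $1$ and $I_X$ is homogeneous for the indicated weights, so that $\mu_X(f)=\tau_X(f)$ and $\mu_X^-(f)=\tau_X^-(f)$.

The first example shows that $(S_2)$ is needed even for a Morse function and a minimally embedded surface.

\begin{ex}
In $\C^4$ let $f=x_1y_1+x_2y_2$ and $X=X_1\cup X_2$, where
\[X_1=\{x_2=y_2=0\},\qquad X_2=\{x_2=x_1^3,\ y_2=y_1^2\}.\]
The weights of $(x_1,y_1,x_2,y_2)$ are $(-1,2,-3,4)$. Restriction to $X_2$ identifies $I_{X_1}/\m I_{X_1}$ with $\mathfrak b/\m\mathfrak b$, where $\mathfrak b=\langle x_1^3,y_1^2\rangle\subset\O_{X_2}$. In particular $I_X\subset\m^2$.

Let $\delta\in\Theta_X$ with $\delta(f)=f$. It preserves $X_1$ and $X_2$. On their common tangent plane its linear part is $\alpha x_1\partial_{x_1}+\beta y_1\partial_{y_1}$, with $\alpha+\beta=1$. Its other two eigenvalues are those on $\mathfrak b/\m\mathfrak b$, namely $3\alpha$ and $2\beta$. The trace is $2$, so $3\alpha+2\beta=1$ and $\alpha=-1$. Hence $(f,X)$ is not quasihomogeneous along $X$.
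\end{ex}

In the second example $X$ is irreducible and $f|_X$ has a quadratic part of rank two.

\begin{ex}
Let $X\subset\C^9$ be the image of
\[(u,v,z)\longmapsto\big(u,\ v,\ z^2,\ uz,\ z(v^2-z^{14}),\ z^{17},\ 0,\ 0,\ 0\big),\]
and let $f=x_1x_2+x_3^3+x_4x_7+x_5x_8+x_6x_9$, so that $f|_X=uv+z^6$. The weights are induced by $(-\frac16,\frac76,\frac16)$ on $(u,v,z)$, those of $x_7,x_8,x_9$ being determined by $f$. The normalization of $\O_X$ is $\C\{u,v,z\}$, and the conductor $\mathfrak c=\langle u,v^2-z^{14},z^{16}\rangle$ has finite colength.

A derivation $\delta$ of $\O_X$ with $\delta(f|_X)=f|_X$ extends to $\C\{u,v,z\}$ and preserves $\mathfrak c$. In particular it vanishes at the origin. From $\delta(uv+z^6)=uv+z^6$ we see that $\delta u$ and $\delta v$ have linear parts $\alpha u$ and $(1-\alpha)v$, and that $\delta z=z/6$ on the $z$-axis. Restricting the relation $\delta(v^2-z^{14})\in\mathfrak c$ to the curves $u=0$, $v=\pm z^7$ gives
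\[(\delta v)(0,\pm z^7,z)=\pm\tfrac76z^7+O(z^8).\]
Subtracting the two equations, we find $1-\alpha=\frac76$. So $-\frac16$ is an eigenvalue of $\delta$ on the cotangent space of $X$, and $f|_X$ is not quasihomogeneous.
\end{ex}

In the last example $X$ is normal and Cohen-Macaulay, and $f$ is linear.

\begin{ex}
In $\C^5$, with coordinates $(z_1,z_2,z_3,z_4,t)$ of weights $(0,1,3,8,1)$, put $g=z_2^2-t^2$, $h=z_3^2-t^6$ and $f=t$. Let $X$ be defined by the maximal minors
\[E_1=z_1z_3-z_2g,\quad E_2=z_1z_4-gh,\quad E_3=z_2z_4-z_3h\quad\text{of}\quad\begin{pmatrix}z_1&z_2&h\\ g&z_3&z_4\end{pmatrix}.\]
The Jacobian matrix with respect to the $z_i$ has rank $\geq2$ on $X\setminus\{0\}$. Indeed, $z_1^2$ and $z_4^2$ are among its minors. At the remaining points $z_1=z_4=0$ and $t\neq0$, and the minor $\partial(E_1,E_3)/\partial(z_2,z_3)$ is non-zero because $z_2g$ and $z_3h$ have simple roots. So $X$ is a determinantal threefold with an isolated singularity, hence Cohen-Macaulay and normal, and $t$ is a submersion on $X\setminus\{0\}$.

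Let $\delta\in\Theta_X$ with $\delta(t)-t\in I_X$. Its linear part preserves the span of $z_1z_3$, $z_1z_4$, $z_2z_4$, hence the ideals $\langle z_1,z_2\rangle$, $\langle z_1,z_4\rangle$ and $\langle z_3,z_4\rangle$. So it is triangular, and its diagonal entries $\lambda_1,\dots,\lambda_4,1$ are its eigenvalues. To compute them we may replace $\delta$ by its component of weight zero. Then $\delta t=t$, the ideal $\langle z_1,z_2\rangle$ is preserved, and $\delta E_1=\gamma(z_1)E_1$ for a series $\gamma$. The coefficients of $z_1z_3$, $z_2^3$ and $z_2t^2$ give
\[\lambda_1+\lambda_3=3\lambda_2=\lambda_2+2,\]
so $\lambda_1+\lambda_3=3$. Modulo $\langle z_1,z_2\rangle$ the field preserves both branches $z_3=\pm t^3$ of $h=0$, so $\lambda_3=3$. Thus $\lambda_1=0$. As $I_X\subset\m^2$, the restriction $f|_X$ is not quasihomogeneous.
\end{ex}

\end{document}
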